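\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Par}{\mathcal P}
\newcommand{\haus}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\bC}{\mathbf C}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
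\DeclareMathOperator{\An}{An}

\begin{document}

\title[Min-max with boundary, without replacements]{Min-max theory for minimal hypersurfaces with boundary, without replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the min-max theorem of De Lellis and Ramic for minimal hypersurfaces with fixed or free boundary, in every dimension $n\ge2$ and for any number of parameters. A penalized minimization exhibits the min-max varifold itself as a limit of almost stable minimal hypersurfaces, so no replacements have to be built or glued. At a fixed boundary, a sharper pull-tight argument takes the place of the curvature estimates.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question.
\begin{itemize}
\item[(Q)] Let $\M$ be a compact manifold with strictly convex boundary and $\gamma$ a closed hypersurface of $\partial\M$. If the area of hypersurfaces spanning $\gamma$ has a mountain pass, is the min-max value attained by an embedded minimal hypersurface which is smooth along $\gamma$?
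\end{itemize}
De Lellis and Ramic \cite{DR} proved that it is, and they treated the free boundary problem as well. We reprove their result, Theorem \ref{t:main} below, by a shorter route.

For closed hypersurfaces the theory is due to Almgren, Pitts \cite{Pitts}, and Schoen and Simon \cite{SS}. De Lellis and Tasnady \cite{DT} simplified it, building on \cite{Smith,CD}, and \cite{DR} takes the interior regularity from their work. Montezuma \cite{Mon} carried the fixed boundary theorem over to Pitts' discrete setting, using the boundary estimates of \cite{DR}. Free boundaries without convexity are treated by Li and Zhou \cite{LZ} and, in all dimensions, by Bellettini, Li, Parise and Sarnataro \cite{BLPS}. All these proofs follow the scheme of Pitts (see \cite{DeRosa} for a recent account). One replaces the min-max varifold $V$ by stable hypersurfaces in overlapping annuli, shows that they glue, and identifies them with $V$ by unique continuation. The Allen--Cahn approach to the closed case \cite{Gua} avoids this scheme, but needs the much deeper theory of \cite{Wic}.

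\medskip

Our proof rests on two observations. The first is that one can minimize the area plus a small multiple of a squared weak distance from the starting surface. The minimizers then converge to $V$ itself. They are minimal for conformal metrics close to the given one, and their products with an interval are stable. The compactness theorem for stable hypersurfaces therefore gives the regularity of $V$ directly. The penalty also allows us to discard bad varifolds one at a time, which makes the Almgren--Pitts combinatorial lemma unnecessary.

The second observation is that a surface spanning $\gamma$ can be moved by a flow which does not fix $\gamma$, provided we attach the strip swept out by $\gamma$. Pulling tight with these competitors gives
\[
\delta V(\chi)+\int_\gamma|\chi|\ge0\qquad\text{for every inward pointing vector field }\chi .
\]
Together with a parity count, this forces every tangent cone along $\gamma$ to be a single half-plane. We thus need no Plateau problem, curvature estimate or compactness theorem at $\gamma$.

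\medskip

Much is borrowed. Pulling tight and almost minimality in annuli are ideas of Almgren and Pitts. Lemmas \ref{l:freeze}, \ref{l:cone} and \ref{l:smooth} are versions of constructions in \cite{Smith,DT,DR}, and we include their proofs. White \cite{W1} penalized the area by squares of moments to study nondegenerate minimal submanifolds, and our use of the penalty is in the spirit of \cite{Eke,CL}. The inequality above is a one-sided form of the strong stationarity of \cite{EWW}. Playing such an inequality against an odd number of half-planes is the idea of White behind the curvature estimate in \cite{DR}. There it is applied to limits of smooth stable surfaces, whereas we apply it to $V$ itself.

\section{Main statements}

Let $(\M,g)$ be a smooth, compact, oriented Riemannian manifold of dimension $n+1$. As in \cite{DT}, and implicitly in \cite{DR}, $n\ge2$. The inner unit normal of $\partial\M$ is $\nu$.

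\begin{assumption}\label{a:convex}
The second fundamental form of $\partial\M$ with respect to $\nu$ is positive definite.
\end{assumption}

We recall the setting of \cite{DR}, writing $|\Sigma|$ for $\haus^n(\Sigma)$.

\begin{definition}
Let $\Par$ be a smooth compact $k$-manifold, possibly with boundary. A \emph{family} $\{\Sigma_t\}_{t\in\Par}$ consists of closed subsets of $\M$ of finite area, called \emph{surfaces}, such that:
\begin{itemize}
\item[(s1)] outside a finite exceptional set $S_t$, $\Sigma_t$ is a smooth oriented hypersurface whose boundary lies in $\partial\M$;
\item[(s2)] $|\Sigma_t|$ is continuous, and each open set containing $\Sigma_{t_0}$ contains $\Sigma_t$ for $t$ near $t_0$;
\item[(s3)] $\Sigma_t\to\Sigma_{t_0}$ smoothly on compact subsets of $\M\setminus S_{t_0}$ as $t\to t_0$.
\end{itemize}
In the \emph{constrained} case we fix a smooth closed $(n-1)$-submanifold $\gamma\subset\partial\M$ and require $\partial\Sigma_t=\gamma\setminus S_t$ of all surfaces. In the \emph{unconstrained} case there is no such requirement.
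\end{definition}

The convergence in (s3) is that of oriented hypersurfaces with boundary, with multiplicity one. A \emph{homotopy} is a family over $\Par\times[0,1]$ which does not depend on the second variable when $t\in\partial\Par$. For a set $X$ of families which is closed under homotopy, put
\[
m_0=\inf_{\{\Sigma_t\}\in X}\max_{t\in\Par}|\Sigma_t|,\qquad bM_0=\sup_{\{\Sigma_t\}\in X}\sup_{t\in\partial\Par}|\Sigma_t| .
\]
A sequence of families $\{\Sigma^\ell_t\}\in X$ is \emph{minimizing} if $\max_t|\Sigma^\ell_t|\to m_0$. Slices $\Sigma^\ell_{t_\ell}$ of such a sequence form a \emph{min-max sequence} if $|\Sigma^\ell_{t_\ell}|\to m_0$. A set of negative dimension is understood to be empty.

\begin{theorem}[De Lellis--Ramic]\label{t:main}
Let $\M$ satisfy Assumption \ref{a:convex} and let $X$ be closed under homotopy, with $m_0>bM_0$. Then some min-max sequence converges as varifolds to $\sum_{i=1}^Nc_i\Gamma_i$. Here the $c_i$ are positive integers and the $\Gamma_i$ are disjoint, compact, connected, embedded minimal hypersurfaces with $\partial\Gamma_i\subset\partial\M$ and $\dim\Sing\Gamma_i\le n-7$. Moreover:
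\begin{itemize}
\item[(a)] in the unconstrained case each $\Gamma_i$ meets $\partial\M$ orthogonally;
\item[(b)] in the constrained case $\sum\partial\Gamma_i=\gamma$, no singular point lies on $\partial\M$, and $c_i=1$ if $\partial\Gamma_i\ne\emptyset$.
\end{itemize}
\end{theorem}

\section{Notation and outline of the paper}

\subsection{Outline of the paper}
Sections \ref{s:tight} and \ref{s:am} produce a min-max limit which satisfies the first variation inequality and is almost minimizing in small annuli. Section \ref{s:pen} proves its regularity in the interior and at a free boundary by a single argument. Section \ref{s:bdry} deals with the fixed boundary, and Section \ref{s:end} splits the limit into disjoint components. No result of \cite{DR}, and no other min-max theorem, is assumed.

\subsection{Notation}
Open sets are relatively open in $\M$. We use normal coordinates around interior points and Fermi coordinates around boundary points. In the latter, $\M=\{x_0\ge0\}$.
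\begin{center}
\begin{tabular}{l@{\qquad}l}
$d$ & the distance from $\partial\M$;\\
$B_r(x)$ & a small coordinate ball centered at $x$ (a half-ball if $x\in\partial\M$);\\
$\An(x,s,r)$ & $B_r(x)\setminus\overline B_s(x)$, \emph{with $\partial\M$ removed in the constrained case};\\
$\mu_V$, $\mu_\Sigma$, $\mu_T$ & the weight measure of a varifold, a surface, a current;\\
$\cur\Sigma$ & the current carried by $\Sigma$;\\
$|Du|$ & the Riemannian total variation measure of $u$ in $\M\setminus\partial\M$.
\end{tabular}
\end{center}
By (s2) and (s3), families are continuous in the varifold topology. A flat chain of dimension $n-1\ge1$ supported in a finite set vanishes \cite[4.1.20]{Fed}, so exceptional points do not contribute to $\partial\cur\Sigma$. In the constrained case, therefore, $\partial\cur\Sigma=\cur\gamma$ for some orientation of $\gamma$.

A \emph{free boundary minimal hypersurface} is a smooth embedded minimal hypersurface whose boundary, possibly empty, lies in the ambient boundary, where the two meet orthogonally. In $\M$ it cannot touch $\partial\M$ anywhere else, by Assumption \ref{a:convex}. It is \emph{stable} if it is two-sided and its second variation form $Q(\psi)$ is nonnegative for all compactly supported $\psi$, which need not vanish on the boundary.

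A measure is \emph{regular} in an open set $U$ if there it has the form $\Theta\haus^n\res\Gamma$, where
\begin{itemize}
\item its support $\Gamma$ is the disjoint union of a free boundary minimal hypersurface $\Reg\Gamma$ and a relatively closed set $\Sing\Gamma$ of dimension at most $n-7$;
\item $\Theta$ is a locally constant positive integer on $\Reg\Gamma$.
\end{itemize}
We call it stable if $\Reg\Gamma$ is. In our balls and annuli $\Reg\Gamma$ is always two-sided, because $U\setminus\Sing\Gamma$ is simply connected.

\subsection{Results used without proof}
We use the basic theory of currents and varifolds in \cite{Simon}, and the monotonicity formula, including its free boundary version \cite{GJ2}. The latter shows that a varifold which is stationary for fields tangent to $\partial\M$ has mass at most $Cr^n$ in balls of radius $r$, locally uniformly. If the varifold is integral, it has tangent cones, and mass at least $cr^n$ in balls centered on its support. We also need three regularity theorems.

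\begin{theorem}[\cite{SS,GJ1,BLPS}]\label{t:SS}
Let $g_j\to g$ smoothly on an open subset of an $(m+1)$-manifold with boundary, $m\ge2$. Let $\Gamma_j$ be closures of stable free boundary $g_j$-minimal hypersurfaces, with locally uniformly bounded areas and with singular sets of locally finite $\haus^{m-2}$ measure. Then a subsequence converges to a varifold which is regular in the above sense, with $m$ in place of $n$. Near each regular point of its support, $\Gamma_j$ is eventually a finite union of graphs which converge smoothly.
\end{theorem}

Part (b) of Theorem \ref{t:main} needs only the interior case, due to Schoen and Simon. The boundary case goes back to Gr\"uter and Jost and is Theorem 1.1 of \cite{BLPS}. It is stated there for a single complete metric. It rests on local sheeting theorems whose constants depend only on bounds for the local geometry, and so it holds in the form above. The proof in \cite{DR} also takes this compactness as an input, locally and with varying metrics.

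\begin{theorem}[\cite{Simmons}; \cite{Tam} for $a=\mathrm{Id}$]\label{t:almost}
Let $a$ be a Lipschitz field of symmetric positive definite matrices on an open set $\Omega\subset\mathbb R^{n+1}$, and let $P(F;D)=\int_{D\cap\partial^*F}\langle a\nu_F,\nu_F\rangle^{1/2}$. Let $A$ have finite perimeter, and suppose that $P(A;D)\le P(F;D)+Cr^{n+1}$ whenever $D\Subset\Omega$ is a ball of radius $r$ and $A\triangle F\Subset D$. Then $\partial A:=\overline{\partial^*A}\cap\Omega$ is a $C^{1,\alpha}$ hypersurface outside a relatively closed set of dimension at most $n-7$.
\end{theorem}

\begin{theorem}[{\cite[Sections 3 and 4]{All}}]\label{t:allard}
Let $\gamma$ be a smooth $(n-1)$-submanifold of a Riemannian manifold without boundary. Let $V$ be an integral $n$-varifold which is stationary off $\gamma$, with $\mu_V(\gamma)=0$. Then any sequence of blow-ups of $V$ at $p\in\gamma$ subconverges to a cone, integral off $T_p\gamma$. If the density at $p$ is $\frac12$, then near $p$ the varifold is a smooth hypersurface with boundary $\gamma$ and multiplicity one.
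\end{theorem}

Allard works in Euclidean space with bounded mean curvature, and an isometric embedding gives the version above.

\section{Existence of stationary varifolds}\label{s:tight}

The \emph{critical set} $\cC(\cS)$ of a minimizing sequence $\cS$ is the set of subsequential varifold limits of its min-max sequences. It is compact and nonempty, and so is the set $\cW(\cS)$ of their weights.

\begin{definition}
In the unconstrained case, a varifold $V$ is \emph{tight} if $\delta V(\chi)=0$ for all $\chi$ tangent to $\partial\M$. In the constrained case it is tight if
\begin{equation}\label{e:tight}
\delta V(\chi)+\int_\gamma|\chi|\,d\haus^{n-1}\ge0\qquad\text{whenever }\chi\cdot\nu\ge0\text{ on }\partial\M .
\end{equation}
\end{definition}

\begin{propos}\label{p:tight}
Let $V$ have mass $m_0$ and not be tight. Then $V$ has an open neighborhood $\cN$ such that for every minimizing sequence $\cS$ there is another, $\cS'$, with $\cC(\cS')\subset\cC(\cS)\setminus\cN$.
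\end{propos}

\begin{proof}
{\bf Step 1: The flow.} Put $\gamma=\emptyset$ in the unconstrained case. Choose an admissible $\chi$ with $\delta V(\chi)+\int_\gamma|\chi|<0$. In the constrained case perturb it so that $\chi\cdot\nu>0$ on $\partial\M$. Let $\Phi_\tau$ be its flow and $K_\tau=\bigcup_{0\le s\le\tau}\Phi_s(\gamma)$, so that $|K_\tau|\le\tau\int_\gamma|\chi|+C\tau^2$. Fix $bM_0<m_1<m_2<m_0$. By Taylor's formula there are $c,\tau_0>0$ and an open neighborhood $\cN$ of $V$, made of varifolds of mass greater than $m_2$, such that
\[
\mu_{(\Phi_\tau)_\sharp W}(\M)+|K_\tau|\le\mu_W(\M)-c\tau\qquad\text{for }W\in\cN,\ 0\le\tau\le\tau_0 .
\]
Let $\tau(W)\in[0,\tau_0]$ be continuous, and positive exactly on $\cN$. Replace each slice $\Sigma$ of $\cS$ by
\begin{equation}\label{e:collar}
\Sigma'=\Phi_{\tau(\Sigma)}(\Sigma)\cup K_{\tau(\Sigma)} .
\end{equation}
The slices over $\partial\Par$ do not move, and using $s\tau$ with $s\in[0,1]$ gives a homotopy. Since $|\Sigma'|\le|\Sigma|-c\tau(\Sigma)$, we have $\tau(\Sigma)\to0$ along any new min-max sequence. Its limits are thus limits of the old slices, and $\tau$ vanishes on them. This proves the proposition, except that in the constrained case $\Sigma'$ may have a corner along $\Phi_\tau(\gamma)$.

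\step{Step 2: The corner.} We prepare $\cS$ beforehand so that no corner appears. Let $(z,a)\in\gamma\times\mathbb R$ be tubular coordinates for $\gamma$ in $\partial\M$. Use $(z,a,s)\mapsto\Phi_s(z,a)$ as coordinates in $\M$, and write $(s,a)=(r\cos\theta,r\sin\theta)$ with $|\theta|\le\frac\pi2$. Let $\beta:[0,\infty)\to[0,1]$ be smooth, vanish to infinite order at $0$, be positive elsewhere, and equal $1$ on $[1,\infty)$. For $\sigma\in[0,1]$ and small $\rho>0$ set
\[
F_\sigma(z,r,\theta)=\bigl(z,r,(1-\sigma+\sigma\beta(r/\rho))\,\theta\bigr).
\]
These maps are injective, are smooth embeddings off $\gamma$, and equal the identity for $r\ge\rho$. Their Lipschitz constants are bounded independently of $\rho$.

Near a nonexceptional point of $\gamma$ a surface has the form $\theta=u(z,r)$, with $u$ smooth up to $r=0$, and conversely. Hence the maps $F_\sigma$ take constrained families to constrained families. Continuity of the area at exceptional points follows from the Lipschitz bound. Moreover $F_1(\Sigma)$ has contact of infinite order with $\{a=0\}$ along $\gamma$. For such surfaces \eqref{e:collar} is smooth off a finite set, is oriented, and varies with $(\Sigma,\tau)$ as (s2) and (s3) require.

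Replace $\Sigma_t$ by $F_{\sigma(t)}(\Sigma_t)$, where $\sigma$ is continuous, vanishes on $\partial\Par$, and equals $1$ where $|\Sigma_t|\ge m_1$. By Dini's theorem for upper semicontinuous functions, $|\Sigma_t\cap\{r\le\rho\}|\to0$ uniformly in $t$ as $\rho\to0$. So if $\rho$ is small enough for each family of $\cS$, the sequence stays minimizing, its critical set is unchanged, and $\sigma=1$ for all slices in $\cN$.
\end{proof}

\section{Almost minimizing property}\label{s:am}

Fix $f_i\in C^\infty(\M)$ with dense span in $C(\M)$, with $f_1=\frac12$ and $\|f_i\|_{C^i}\le2^{-i}$. For a signed measure $\sigma$ put
\[
\|\sigma\|_*^2=\sum_{i\ge1}\Bigl(\int f_i\,d\sigma\Bigr)^2 .
\]
Then $\frac12|\sigma(\M)|\le\|\sigma\|_*\le|\sigma|(\M)$, and this norm induces weak convergence on positive measures. A \emph{deformation of $\Sigma$ in $U$} is a family $\{\Lambda_s\}_{s\in[0,1]}$ with $\Lambda_0=\Sigma$ whose members agree with $\Sigma$ outside a fixed compact subset of $U$.

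\begin{definition}
A surface $\Sigma$ is \emph{$\lambda$-reducible} in $U$ if for every $\delta>0$ it has a deformation in $U$ with
\begin{equation}\label{e:red}
|\Lambda_s|+\lambda\|\mu_{\Lambda_s}-\mu_\Sigma\|_*^2<|\Sigma|+\delta\quad\text{for all }s,\qquad|\Lambda_1|<|\Sigma|-\lambda^2 .
\end{equation}
A measure $\mu$ is \emph{almost minimizing} (a.m.) in $U$ if for every $\lambda>0$ there is a surface $\Sigma$ with $\|\mu_\Sigma-\mu\|_*<\lambda$ which is not $\lambda$-reducible in $U$.
\end{definition}

The goal of this section is the following.

\begin{propos}\label{p:exist}
The critical set of any minimizing sequence contains a tight varifold $V$ with this property: for each $x\in\M$ there is $r(x)>0$ such that $\mu_V$ is a.m.\ in $\An(x,s,r(x))$ for all $0<s<r(x)$.
\end{propos}

It follows from an analogue of Proposition \ref{p:tight}. Recall that $k=\dim\Par$.

\begin{lemma}\label{l:remove}
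Let $\mu$ have mass $m_0$ and fail to be a.m.\ in each of $k+1$ disjoint annuli $U_0,\dots,U_k$. Then $\mu$ has an open neighborhood $\cN$ such that for every minimizing sequence $\cS$ there is another, $\cS'$, with $\cW(\cS')\subset\cW(\cS)\setminus\cN$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:exist}]
Let $O$ be the union of all the neighborhoods given by Lemma \ref{l:remove}. Suppose that the compact set $\{V\in\cC(\cS):\mu_V\notin O\}$ contains no tight varifold. Finitely many applications of Proposition \ref{p:tight} then give $\cS'$ with $\cW(\cS')\subset O$. Finitely many applications of Lemma \ref{l:remove} now give a minimizing sequence with empty critical set, which is absurd.

So some tight $V\in\cC(\cS)$ has $\mu_V\notin O$. If no $r(x)$ existed at some $x$, then for each small $r$ there would be $s<r$ with $\mu_V$ not a.m.\ in $\An(x,s,r)$. Iterating, we would find $k+1$ disjoint such annuli, and so $\mu_V\in O$.
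\end{proof}

\subsection{Freezing}
We first describe how to patch nearby surfaces. Let $\zeta$ be a cutoff function in a chart and let $\Sigma$ be smooth near $\spt\nabla\zeta$. A surface which is smoothly close to $\Sigma$ there is the image of an embedding of a piece of $\Sigma$, close to the inclusion. We fix this embedding by using normal graphs, after adjusting the domain in a fixed collar of $\partial\Sigma$. Given two such surfaces $\Sigma',\Sigma''$ with embeddings $e',e''$, the map $\zeta e'+(1-\zeta)e''$ is again an embedding. In a Fermi chart it takes values in $\{x_0\ge0\}$ and sends the boundary to $\{x_0=0\}$. Its image joins the part of $\Sigma'$ where $\zeta=1$ to the part of $\Sigma''$ where $\zeta=0$. We call the resulting surface the \emph{patch} of $\Sigma'$ into $\Sigma''$.

\begin{lemma}\label{l:freeze}
Let $\{\Sigma_t\}$ be a family, $t_0\notin\partial\Par$, and $\{\Lambda_s\}$ a deformation of $\Sigma_{t_0}$ in an annulus $U$ which satisfies \eqref{e:red}. Then there are a neighborhood $G$ of $t_0$ and a family $\{\Lambda_{t,s}\}$ over $G\times[0,1]$ such that each $\{\Lambda_{t,s}\}_s$ is a deformation of $\Sigma_t$ satisfying \eqref{e:red}, supported in a fixed compact subset of $U$.
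\end{lemma}

\begin{proof}
Let $K\subset U$ be a compact set containing $S_{t_0}\cap U$ and the support of the deformation. Take $\zeta\in C_c^\infty(U)$ equal to $1$ near $K$. For $s\le\frac12$ let $\Lambda_{t,s}$ be the patch of $\Sigma_{t'}$ into $\Sigma_t$, where $t'$ runs along the segment from $t$ to $t_0$ in a chart of $\Par$. Its exceptional points are those inherited from $\Sigma_t$ and $\Sigma_{t'}$. Now $\Lambda_{t,1/2}=\Sigma_{t_0}$ near $K$, and for $s\ge\frac12$ we substitute $\Lambda_{2s-1}$ in $K$. For $t=t_0$ this is a reparametrization of the given deformation. The strict inequalities \eqref{e:red} persist for $t$ near $t_0$, by continuity and the compactness of $[0,1]$.
\end{proof}

\subsection{Proof of Lemma \ref{l:remove}}
Reducibility is preserved when $\lambda$ decreases. So there is $0<\lambda<m_0-bM_0$ such that every surface with $\|\mu_\Sigma-\mu\|_*<\lambda$ is $\lambda$-reducible in every $U_i$. Let $\cN$ be the open ball of radius $\lambda/2$ about $\mu$.

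Fix $\{\Sigma_t\}\in X$ and $\delta>0$. The set $\Par'=\{t:\mu_{\Sigma_t}\in\overline\cN\}$ is compact and misses $\partial\Par$. Each of its points has a neighborhood $G$, disjoint from $\partial\Par$, over which Lemma \ref{l:freeze} gives deformations in each $U_i$. Cover $\Par'$ by finitely many open sets $G_\alpha$, each lying in one such $G$, and colored by $0,\dots,k$ so that sets of equal color are disjoint. For instance, take the open stars of the vertices in the barycentric subdivision of a fine triangulation, and color each barycenter by the dimension of its simplex. Choose $s_\alpha\in C_c(G_\alpha;[0,1])$ with $\max_\alpha s_\alpha=1$ on $\Par'$.

Whenever $t\in G_\alpha$ and $G_\alpha$ has color $i$, run the corresponding deformation of $\Sigma_t$ in $U_i$ up to time $s_\alpha(t)$. Since the $U_i$ are disjoint, this defines a family $\{\Sigma'_t\}$ homotopic to $\{\Sigma_t\}$. If $\sigma_i$ is the change of the weight in $U_i$, then $\sigma_i(\M)+\lambda\|\sigma_i\|_*^2<\delta$. For $t\in\Par'$ at least one $\sigma_i(\M)$ is less than $-\lambda^2$. Hence
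\begin{align*}
|\Sigma'_t|&\le|\Sigma_t|+(k+1)\delta-\tfrac\lambda{k+1}\|\mu_{\Sigma'_t}-\mu_{\Sigma_t}\|_*^2&&\text{for all }t,\\
|\Sigma'_t|&\le|\Sigma_t|+k\delta-\lambda^2&&\text{for }t\in\Par'.
\end{align*}
Apply this to the $\ell$-th family of $\cS$ with $\delta=1/\ell$. Along a new min-max sequence, the first inequality shows that the old and new weights have the same limits. The second shows that these limits lie outside $\cN$. \qed

\section{The penalized Plateau problem}\label{s:pen}

Let $\mu$ be regular in $U$. We say that an integral current $T$ with $\mu_T\le\mu$ \emph{has the parity of $\mu$ in $U$} if the multiplicities of $T$ and $\mu$ are congruent mod $2$ on the regular part.

\begin{propos}\label{p:reg}
If $\mu$ is a.m.\ in an annulus $U$, then it is regular and stable in $U$. In the constrained case there is also an integral current $T$ in $\M$, with $\partial T=\cur\gamma$ and $\mu_T\le\mu$, which has the parity of $\mu$ in $U$.
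\end{propos}

\begin{corol}\label{c:reg}
Let $V$ be as in Proposition \ref{p:exist}. Then $V$ is integral, and $\mu_V$ is regular and stable, in each ball $B_{r(x)}(x)$, with $\partial\M$ removed in the constrained case.
\end{corol}

\begin{proof}
Proposition \ref{p:reg} gives regularity and stability in the punctured ball. Suppose that $x$ has not been removed. It carries no mass, by monotonicity. A point has finite $\haus^{n-2}$ measure, so Theorem \ref{t:SS}, applied to a constant sequence, gives regularity across $x$. Stability extends because a point has zero capacity. By the rectifiability theorem, $V$ is the integral varifold determined by its weight.
\end{proof}

The proof of the proposition uses two lemmas on surfaces in concentric coordinate balls $B_\rho\subset B_{3\rho}$. In the constrained case these balls are taken away from $\partial\M$.

\begin{lemma}\label{l:cone}
If two surfaces $\Sigma,\Sigma'$ agree outside $B_\rho$, there is a deformation in $B_{3\rho}$ from $\Sigma$ to $\Sigma'$ whose slices have area at most $C(|\Sigma\cap B_{3\rho}|+|\Sigma'\cap B_{3\rho}|)$ in $B_{3\rho}$. The constant depends only on $\M$.
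\end{lemma}

A surface is \emph{neat} in $B_{3\rho}$ if there, off its exceptional set, it meets $\partial\M$ only along its boundary and transversally. In that case $\mu_\Sigma=|Du|$ in $B_{3\rho}$, where $u\in BV(B_{3\rho}\setminus\partial\M;\mathbb Z)$ is a function whose boundary, as a current in $B_{3\rho}\setminus\partial\M$, is $\cur\Sigma$.

Any surface can be made neat by a deformation $y\mapsto y+s\,b(y)\partial_{x_0}$ in a slightly larger ball. Here $b\ge0$ vanishes on $\partial\Sigma$ and is a defining function of $\partial\Sigma$ near $\overline B_{3\rho}$. We take $b$ as small as we like in the strong $C^1$ topology on the smooth part of $\Sigma$, so that these maps are embeddings.

\begin{lemma}\label{l:smooth}
Let $\Sigma$ be neat in $B_{3\rho}$, with associated function $u$. Let $v$ be an integer valued $BV$ function equal to $u$ outside a compact subset of $B_\rho$. Then $\mu_\Sigma-|Du|+|Dv|$ is a limit of weights of surfaces which agree with $\Sigma$ outside $B_\rho$.
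\end{lemma}

\subsection{Proof of Proposition \ref{p:reg}}
{\bf Step 1: Minimization.} Fix a small $\lambda>0$ and a surface $\Sigma$ with $\|\mu_\Sigma-\mu\|_*<\lambda$ which is not $\lambda$-reducible in $U$. Choose $\delta\le\lambda$ such that no deformation satisfies \eqref{e:red}. For a measure $\omega$ put
\[
E(\omega)=\omega(\M)+\lambda\|\omega-\mu_\Sigma\|_*^2 .
\]
If $\lambda$ is small, then on measures of mass at most $\mu(\M)+1$ we have
\begin{equation}\label{e:mono}
\tfrac12\sigma(\M)\le E(\omega+\sigma)-E(\omega)\le2\sigma(\M)\qquad\text{for }\sigma\ge0 .
\end{equation}
Let $\cK$ be the set of endpoints of deformations of $\Sigma$ in $U$ along which $E<|\Sigma|+\delta$, and let $\overline\cK$ be the closure of the set of their weights. Take a sequence $\Sigma_j\in\cK$ minimizing $E$. We may assume that it converges to a varifold $W$ and to a current $Z$. Then $\omega:=\mu_W$ minimizes $E$ on $\overline\cK$.

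We have $E(\omega)\le|\Sigma|$, and $\omega(\M)\ge|\Sigma|-\lambda^2$ by the choice of $\delta$. Hence $\|\omega-\mu_\Sigma\|_*^2\le\lambda$, and
\begin{equation}\label{e:close}
\|\omega-\mu\|_*\le\lambda+\sqrt\lambda .
\end{equation}
Expanding the square gives
\begin{equation}\label{e:expand}
E(\omega+\sigma)=E(\omega)+\int\varphi\,d\sigma+\lambda\|\sigma\|_*^2,\qquad\varphi=1+2\lambda\sum_if_i\int f_i\,d(\omega-\mu_\Sigma).
\end{equation}
The function $\varphi$ tends smoothly to $1$ as $\lambda\to0$. Area weighted by $\varphi$ is area in the metric $\hat g=\varphi^{2/n}g$.

Let $\Phi_\tau$ be the flow of a field which is compactly supported in $U$ and tangent to $\partial\M$. For small $|\tau|$ and large $j$ we have $\Phi_\tau(\Sigma_j)\in\cK$. So $\sigma_\tau=\mu_{(\Phi_\tau)_\sharp W}-\omega$ satisfies
\begin{equation}\label{e:flow}
\int\varphi\,d\sigma_\tau+\lambda\|\sigma_\tau\|_*^2\ge0 .
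\end{equation}
As $\|\sigma_\tau\|_*=O(\tau)$, the varifold $W$ is stationary for $\hat g$ in $U$. Thus balls $D$ of radius $r$ satisfy
\begin{equation}\label{e:growth}
\omega(D)\le Cr^n,
\end{equation}
locally uniformly in $U$ and uniformly in $\lambda$.

\step{Step 2: Local competitors.} Consider balls centered at $x\in U$, with $\overline B_{3\rho}\subset U$. Call a measure or a surface \emph{small} if its mass in $\overline B_{3\rho}$ is less than $\eta$, a small multiple of $\delta$. By \eqref{e:growth} we can fix $\rho$ so that $5\omega$ is small. We may assume that the $\Sigma_j$ are neat in $B_{3\rho}$, without changing $W$ or $Z$. After adding integers and passing to a subsequence, their functions $u_j$ converge in $L^1$ to some $u$, and also in $L^1(\partial B_r)$ for a.e.\ $r$. Note that $|Du|=\mu_Z\le\omega$ in $B_{3\rho}\setminus\partial\M$.

By Lemma \ref{l:cone} and \eqref{e:mono}, for large $j$ every small surface which agrees with $\Sigma_j$ outside $B_\rho$ belongs to $\cK$. Take a generic $r<\rho$ and an integer valued $v\in BV$ equal to $u$ outside a compact subset of $B_r$. Apply Lemma \ref{l:smooth} to $\Sigma_j$ and to the function which equals $v$ in $B_r$ and $u_j$ elsewhere. Its jump along $\partial B_r$ has mass tending to $0$. Letting $j\to\infty$ we find
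\begin{equation}\label{e:comp}
\omega\res(\M\setminus B_r)+|Dv|\res B_r\in\overline\cK,\qquad\text{provided this measure is small.}
\end{equation}
For $v=u$ this measure is at most $\omega$, so by \eqref{e:mono} it equals $\omega$. Therefore $\omega=|Du|$ in $B_\rho$. In particular $\omega$ does not charge $\partial\M\cap U$, and $\omega=\mu_Z$ in $U$.

\step{Step 3: Regularity of the minimizer.} Let $A_i=\{u\ge i\}$, so that $|Du|=\sum_i|D1_{A_i}|$, and let $P(F;D)=\int_D\varphi\,d|D1_F|$. Let $D\Subset B_\rho$ be the intersection of $\M$ with a Euclidean ball of radius $r$ in the chart. We claim that if $F\triangle A_i\Subset D$, then
\begin{equation}\label{e:level}
P(A_i;D)\le P(F;D)+\lambda\|\sigma\|_*^2,\qquad\text{where }\sigma=|D1_F|-|D1_{A_i}| .
\end{equation}
We may assume $P(F;D)\le P(A_i;D)$, and then $\omega+\sigma$ is small. The function $v=u-1_{A_i}+1_F$ has $|Dv|\le|Du|+\sigma$. So $E(\omega+\sigma)\ge E(\omega)$ by \eqref{e:comp} and \eqref{e:mono}, and \eqref{e:expand} gives the claim.

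By \eqref{e:level} and \eqref{e:growth}, $P(A_i;D)\le P(F;D)+Cr^{2n}$, so Theorem \ref{t:almost} applies. If $x\in\partial\M$, we first reflect $A_i$ and $\hat g$ evenly across $\{x_0=0\}$. In Fermi coordinates the reflected metric is Lipschitz. The reflected set is still almost minimizing, as one sees by comparing the two halves separately. By symmetry its boundary is orthogonal to $\{x_0=0\}$ at regular points.

Applied to flows, \eqref{e:level} also shows that each $\partial A_i$ is stationary for $\hat g$. By elliptic regularity its regular part is thus a free boundary $\hat g$-minimal hypersurface. By monotonicity only finitely many $\partial A_i$ meet a given compact set. The $A_i$ are nested. So near a point which is singular for none of them, the boundaries through that point coincide, by the strong maximum principle or, on $\partial\M$, by the Hopf lemma.

Hence $\omega=\Theta\haus^n\res\Gamma_\lambda$ in $U$, where $\Gamma_\lambda$ and $\Theta$ are as in the definition of a regular measure, with minimality taken for $\hat g$. The current $Z$ orients $\Reg\Gamma_\lambda$. By the rectifiability theorem, $W$ is the corresponding integral varifold in $U$.

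\step{Step 4: Stability.} Let $\psi$ be compactly supported in one component of $\Reg\Gamma_\lambda$. Use \eqref{e:flow} for a field $\chi$ which restricts on $\Gamma_\lambda$ to $\psi$ times the $\hat g$-unit normal. By minimality the $\hat g$-area element does not change to first order. Therefore
\[
\Bigl|\frac d{d\tau}\Big|_{\tau=0}\int f_i\,d\sigma_\tau\Bigr|=\Bigl|\int\varphi\,\chi\cdot\nabla(f_i/\varphi)\,d\omega\Bigr|\le C2^{-i}\Bigl(\int\psi^2\,d\omega\Bigr)^{1/2},
\]
with $C$ independent of $\lambda$. Take the terms of order $\tau^2$ in \eqref{e:flow} and cancel the multiplicity. For the metric $\hat g$ this gives
\begin{equation}\label{e:stab}
Q(\psi)\ge-C\lambda\int_{\Gamma_\lambda}\psi^2 .
\end{equation}
The first Dirichlet eigenvalue of $I=(-1,1)$ is $\pi^2/4$. So once $C\lambda\le\pi^2/4$, the hypersurface $\Gamma_\lambda\times I$ is stable in $(U\times I,\hat g+dt^2)$.

\step{Step 5: The limit.} Let $\lambda\to0$ along a sequence, and apply Theorem \ref{t:SS} with $m=n+1$ to $\Gamma_\lambda\times I$. By \eqref{e:close} and monotonicity, the support of the limit is $\Gamma\times I$, where $\Gamma=U\cap\spt\mu$. Its singular set is $\Sing\Gamma\times I$ and has dimension at most $n-6$. Thus $\dim\Sing\Gamma\le n-7$, and $\mu(\Sing\Gamma)=0$ by \eqref{e:growth}.

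Near a point of $\Reg\Gamma$, the set $\Gamma_\lambda$ consists of graphs converging smoothly, each with constant multiplicity. In the limit these multiplicities add, so $\mu$ is regular. It is stable by \eqref{e:stab}. In the constrained case let $T$ be a subsequential limit of the currents $Z$. It is integral, with $\partial T=\cur\gamma$ and $\mu_T\le\mu$. Its multiplicity is obtained by adding the same numbers with signs, so it has the parity of $\mu$. \qed

\subsection{Proof of Lemma \ref{l:cone}}
By Sard's theorem and the coarea formula, there is $r\in(\rho,2\rho)$ such that $\partial B_r$ misses the exceptional points, is transversal to $\Sigma$ and $\partial\Sigma$, and cuts out $L=\Sigma\cap\partial B_r$ with $\haus^{n-1}(L)\le C\rho^{-1}|\Sigma\cap B_{3\rho}|$. Near this sphere $\Sigma=\{s\,e_s(y):y\in L,\ |s-r|<\varepsilon\}$, where the $e_s$ are embeddings of $L$ in the unit sphere.

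Deform $e_s$ into $e_{h(s)}$, where $0\le h'\le2$, $h=r$ near $r$, and $h(s)=s$ for $|s-r|\ge\varepsilon/2$. This costs area $O(\varepsilon)$ and makes $\Sigma$ conical near $\partial B_r$. Next, as $\tau$ decreases from $1$ to $0$, replace $\Sigma\cap B_r$ by $\tau(\Sigma\cap B_r)$ together with the part of the cone over $L$ in $B_r\setminus B_{\tau r}$. We end at the cone, whose vertex we include as an exceptional point. Dilations preserve $\{x_0\ge0\}$, and the cone has area at most $Cr\haus^{n-1}(L)$. The same construction takes $\Sigma'$ to the same surface, and we run it backwards. \qed

\subsection{Proof of Lemma \ref{l:smooth}}
Choose $r_1<r_2<\rho$ so that $v=u$ outside $B_{r_1}$, the shell $A=\overline B_{r_2}\setminus B_{r_1}$ has no exceptional points, and its two spheres are $|Dv|$-null. Near $A$, extend $\Sigma$ slightly across $\partial\M$. On $A$ approximate $u$ by replacing each unit jump by $\beta(l\cdot\text{signed distance to }\Sigma)$. Here $l\to\infty$, and $\beta$ is smooth, equals $0$ below $-1$ and $1$ above $1$, and has $\beta'>0$ in between. On $B_{r_2}$ approximate $v$ by functions smooth up to the boundary, as usual. Both sequences converge in $L^1$, with convergence of the total variations.

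Joining them by a fixed cutoff in the inner half of $A$ gives smooth functions $w_l\to v$ in $L^1(B_{r_2})$ with
\[
\int_0^1|\{w_l\in t+\mathbb Z\}|\,dt=\int_{B_{r_2}}|\nabla w_l|\longrightarrow|Dv|(B_{r_2}).
\]
For each $t\in(0,1)$ we have $\lceil w_l-t\rceil\to v$ in $L^1$, so $\liminf_l|\{w_l\in t+\mathbb Z\}|\ge|Dv|(B_{r_2})$. By Fatou's lemma equality holds for a.e.\ $t$. Fix such a $t$ for which $t+\mathbb Z$ consists of regular values of all the $w_l$ and $w_l|_{\partial\M}$. The sets $\{w_l\in t+\mathbb Z\}$ are smooth hypersurfaces, oriented by $\nabla w_l$, and along a subsequence their weights converge to $|Dv|$. In the outer half of $A$ they are parallel to $\Sigma$, and by neatness they converge smoothly to it up to the boundary. Patching them into $\Sigma$ there finishes the proof. \qed

\section{Boundary behavior in the constrained case}\label{s:bdry}

\begin{propos}\label{p:bdry}
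In the constrained case the varifold $V$ of Proposition \ref{p:exist} has $\spt\mu_V\cap\partial\M=\gamma$. Near $\gamma$ it is a smooth hypersurface with boundary $\gamma$ and multiplicity one.
\end{propos}

\begin{proof}
Near $\gamma$ we use Fermi coordinates $(z,a,d)$, where $z\in\gamma$ and $a$ is the signed distance from $\gamma$ within $\partial\M$. Write $(d,a)=(r\cos\theta,r\sin\theta)$.

\step{Step 1: Wedge property.} This is a barrier argument in the manner of \cite{W2}. Let $f\in C^\infty(\M)$ vanish on $\gamma$. By Assumption \ref{a:convex}, $d^2-d$ has positive definite Hessian in a collar $\{d\le d_0\}$. For small $\varepsilon>0$ so does $u=d^2-d+\varepsilon f$. Moreover $u<0$ on $\{d=d_0\}$ and $\partial_\nu u<0$ on $\partial\M$.

Let $\psi$ be smooth, nondecreasing, and zero exactly on $(-\infty,0]$. The field $\chi=-\psi(u)\nabla u$, extended by zero, points inwards, vanishes on $\gamma$, and has $\dv_\pi\chi\le-c\psi(u)$ for every $n$-plane $\pi$. By \eqref{e:tight}, $u\le0$ on the part of $\spt\mu_V$ in the collar. Hence $f\le Cd$ on $\spt\mu_V$. Taking $f>0$ off $\gamma$, and then $f=\pm a$ near $\gamma$, we obtain
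\begin{equation}\label{e:wedge}
\spt\mu_V\cap\partial\M\subset\gamma,\qquad|\theta|\le\theta_0<\tfrac\pi2\ \text{ on $\spt\mu_V$ near }\gamma .
\end{equation}

\step{Step 2: Blow-up.} As in \cite{DR}, consider $\chi=\zeta(r/\varepsilon)\,r\partial_r$, where $\zeta$ is a cutoff equal to $1$ near $0$. It is tangent to $\partial\M$ and vanishes on $\gamma$, so $\delta V(\chi)=0$. On $\gamma$ its derivative is the projection onto the normal plane, and thus $\dv_\pi\chi\ge1$. Off $\gamma$, $\dv_\pi\chi$ tends boundedly to $0$ as $\varepsilon\to0$. Therefore $\mu_V(\gamma)=0$.

By \eqref{e:wedge} and Corollary \ref{c:reg}, Theorem \ref{t:allard} applies in an extension of $\M$. Let $\bC$ be a tangent cone at $p\in\gamma$, obtained along radii $r_j\to0$, and let $L=T_p\gamma$. The cone lies in the wedge $|\theta|\le\theta_0$ and is stationary off $L$. It inherits \eqref{e:tight} with $L$ in place of $\gamma$, so it does not charge $L$ either.

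\step{Step 3: $\bC$ is a sum of half-planes.} This goes back to \cite[Section 5]{All}. Test $\bC$ with $\chi=\zeta(|x|)\,\theta\,\partial_\theta$. This is allowed, after cutting off near $L$, since $\chi$ is Lipschitz and vanishes on $L$. The field $\partial_\theta=r^2\nabla\theta$ is Killing and orthogonal to $x$, and $x\in\pi$ for $\bC$-a.e.\ $(x,\pi)$. Hence
\[
0=\delta\bC(\chi)=\int\zeta(|x|)\,r^2|\nabla_\pi\theta|^2\,d\bC ,
\]
and $\pi$ is a.e.\ spanned by $\partial_r$ and the $\partial_{z_i}$. Testing with multiples of these fields shows that $\mu_\bC$ is the product of $dz\,dr$ with a measure in $\theta$. By integrality the latter is a finite sum of unit Dirac masses. So $\bC$ is a sum of $q$ half-planes $L+\mathbb R_+v_i$, where the unit vectors $v_i\perp L$ have angles $-\theta_0\le\theta_1\le\dots\le\theta_q\le\theta_0$.

\step{Step 4: $q$ is odd.} Let $T_j$ be the current given by Proposition \ref{p:reg} for $\An(p,r_j,r(p))$. After rescaling by $1/r_j$, these currents subconverge to an integral current $T$ with $\partial T=\pm\cur L$ and $\mu_T\le\mu_\bC$. By the constancy theorem $T$ has constant multiplicity on each of the distinct half-planes. When the half-planes are oriented with boundary $\cur L$, these multiplicities add up to $\pm1$. By Theorem \ref{t:SS} the rescalings of $V$ converge smoothly away from $L\cup\overline B_1$. As at the end of the proof of Proposition \ref{p:reg}, $T$ therefore has the parity of $\mu_\bC$. So $q$ is odd.

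\step{Step 5: $q=1$.} Write $q=2h-1$. Using $\chi=\zeta(|x|)v_h$ in \eqref{e:tight} for $\bC$ gives $\sum_iv_i\cdot v_h\le1$, that is,
\[
\sum_{i<h}\bigl(\cos(\theta_h-\theta_i)+\cos(\theta_{q+1-i}-\theta_h)\bigr)\le0 .
\]
In each summand the two angles are nonnegative and their sum is less than $\pi$, so the summand is positive. Hence $h=1$. The density of $V$ at $p$ is thus $\frac12$, and Theorem \ref{t:allard} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:end}

Let $V$ be given by Proposition \ref{p:exist}. It is the limit of a min-max sequence. By Corollary \ref{c:reg} and Proposition \ref{p:bdry}, $V=\sum c_i\Gamma_i$, where the $\Gamma_i$ are the closures of the components of the regular part of its support. These results also give the bound on the singular set and the properties in (a) and (b).

The identity $\sum\partial\Gamma_i=\gamma$ holds with orientations too. Indeed, by the constancy theorem the current $T$ of Proposition \ref{p:reg} has constant multiplicity on each component. Since $\partial T=\cur\gamma$, it orients those that reach $\gamma$.

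The singular set is $\haus^{n-2}$-null, and $\mu_V(B_r)\le Cr^n$. So there are cutoff functions $0\le\eta_j\le1$ which vanish near the singular set and satisfy
\begin{equation}\label{e:cap}
\eta_j\to1\quad\mu_V\text{-a.e.},\qquad\int|\nabla\eta_j|^2\,d\mu_V\to0 .
\end{equation}
Consequently each $\Gamma_i$ is stationary, away from $\gamma$, for fields tangent to $\partial\M$. By monotonicity there are only finitely many of them. One point remains, and it is an issue only for $n\ge7$.

\begin{lemma}
Two distinct $\Gamma_i$ cannot share a singular point.
\end{lemma}

In the interior, and hence for part (b), this is Ilmanen's maximum principle \cite{Ilm}. We give a direct proof which also covers singular points on a free boundary. It combines a two-point variation in the style of Frankel \cite{Fra} with a De Giorgi type iteration.

\begin{proof}
Let $R$ be the component with closure $\Gamma_1$. On $R$ consider the positive functions $\rho=\dist(\cdot,\Gamma_2)$ and $f=\min\{\rho,\rho_0\}^{1/n}$, with $\rho_0$ small. By convexity, nearby points of $\M$ are joined by geodesics which meet $\partial\M$ at most at their ends, and transversally. In the constrained case, Proposition \ref{p:bdry} shows that the points with $\rho\le\rho_0$ and their nearest points stay away from $\partial\M$, so the boundary plays no role.

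\step{Step 1: Nearest points.} Let $\rho(x)<\rho_0$ and let $y\in\Gamma_2$ be nearest to $x$. We claim that $y\notin\partial\M$ and that $\Gamma_2$ is smooth near $y$. A tangent cone $\bC$ of $\Gamma_2$ at $y$ lies in $\{z\cdot e\le0\}$, where $e$ is the direction from $y$ to $x$. Testing with $\zeta(|z|)e'$ shows that $\int_{B_1}z\cdot e'\,d\mu_\bC=0$ for every vector $e'$, tangent to $\partial\M$ if $y\in\partial\M$.

If $y$ is interior, it follows that $\bC$ is supported on $e^\perp$. If $y\in\partial\M$, write $e=e'+b\nu$ with $b>0$. Then $z\cdot e'\le-b\,z\cdot\nu\le0$ on $\bC$, so $\bC$ is supported on $T_y\partial\M$. In both cases Theorem \ref{t:SS}, applied to the rescalings, shows that $\Gamma_2$ is smooth near $y$ with that tangent plane. The second case then contradicts Assumption \ref{a:convex}.

\step{Step 2: $f$ is a supersolution.} Suppose also that $x\notin\partial\M$, and identify the tangent spaces at $x$ and $y$ by parallel transport. Choose orthonormal bases $e_i$ of $T_x\Gamma_1$ and $e_i'$ of $T_y\Gamma_2=e^\perp$ with $e_i=e_i'$ for $i<n$ and $e_n=\cos\alpha\,e_n'+\sin\alpha\,e$, where $\cos\alpha\ge0$. Put $\kappa=(n-1+\cos\alpha)/n$. At the point $\exp^{\Gamma_1}_x(\sum\xi_ie_i)$, let $w$ be the distance to $\exp^{\Gamma_2}_y(\kappa\sum\xi_ie_i')$.

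Then $w\ge\rho$, with equality at $x$, and $|\nabla w|^2(x)=\sin^2\alpha$. Apply the second variation formula for length to fields which interpolate linearly between $\kappa e_i'$ and $e_i$, and sum over $i$. The endpoint terms add up to multiples of the mean curvatures, which vanish. At $x$ we get
\begin{align*}
w\Delta w&\le(n-1)(1-\kappa)^2+(\cos\alpha-\kappa)^2+Cw^2\\
&=\tfrac{n-1}n(1-\cos\alpha)^2+Cw^2\ \le\ \tfrac{n-1}n|\nabla w|^2+Cw^2 .
\end{align*}
Equivalently, $\Delta w^{1/n}\le Cw^{1/n}$. So $\Delta f\le Cf$ on $R\setminus\partial\M$ in the barrier sense, and hence weakly:
\begin{equation}\label{e:super}
\int_R\nabla f\cdot\nabla\psi\ge-C\int_Rf\psi
\end{equation}
for all Lipschitz $\psi\ge0$ with compact support in $R\setminus\partial\M$.

Minimizing geodesics leave $\partial\M$ inwards, and $R$ is orthogonal to $\partial\M$. So the gradients along $R$ satisfy $\nabla f\cdot\nabla d\le o(1)$ as $d\to0$, locally uniformly on $R$. Testing with $\psi\min\{(d/\varepsilon-1)_+,1\}$ therefore extends \eqref{e:super} to all $\psi\ge0$ with compact support in $R$.

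\step{Step 3: Iteration.} For small $t>0$ let $m(t)=|R\cap\{f<t\}|$, which tends to $0$ with $t$. Taking $\psi=(t-f)_+\eta_j^2$ in \eqref{e:super} and using \eqref{e:cap} gives
\[
\int_{\{f<t\}}|\nabla f|^2\le Ct^2m(t).
\]
The Michael--Simon inequality \cite[\S18]{Simon} gives $\|\psi\|_{L^{n/(n-1)}}\le C\int_R(|\nabla\psi|+\psi)$ for $\psi\ge0$ with compact support in $R$. Here the boundary term has been absorbed by applying the divergence theorem to $\psi$ times an extension of $\nu$. With $\psi=(t-f)_+\eta_j$ we obtain
\[
\tfrac t2\,m(t/2)^{(n-1)/n}\le Ct\,m(t),\qquad\text{that is,}\qquad m(t/2)\le Cm(t)^{1/(n-1)}\,m(t).
\]
So $m(t)$ decays faster than any power of $t$. But if $p\in\Gamma_1\cap\Gamma_2$, then $f<t$ within distance $t^n$ of $p$, and monotonicity gives $m(t)\ge ct^{n^2}$. This contradiction proves the lemma, and with it Theorem \ref{t:main}.
\end{proof}

\end{document}
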